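# A one-page proof of the stability of spatial ALOHA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordenave, Foss and Shneer proved that slotted ALOHA on a regular graph with neighbourhoods of size $V$ is stable when the arrival rate per vertex is below $1/(eV)$. Their proof constructs fluid limits and analyses them on the boundary of the orthant. We prove the same theorem, again assuming only a first moment, from the AM–GM inequality and Foster's one-step criterion. The key is a service inequality that holds with no error term in every state of the chain. We also show that the theorem's irreducibility and aperiodicity hypotheses can be dropped.

## 1. The theorem and its background

### The model

Take a finite undirected graph on $\{1,\dots,K\}$, and let $V_i$ consist of $i$ and its neighbours. A state $x\in\mathbb Z_+^K$ records the number of users at each vertex. Write

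$$
S_i=S_i(x)=\sum_{j\in V_i}x_j,\qquad |x|=\sum_i x_i,\qquad \|x\|=\Big(\sum_i x_i^2\Big)^{1/2}.
$$

In each time slot, every user at $i$ transmits with probability $1/S_i$, independently of the others. A transmitting user at $i$ leaves if no other user in $V_i$ transmits. New users then arrive.

The arrival vectors are i.i.d. copies of a random vector $A\in\mathbb Z_+^K$, independent of the past and of the current transmissions. The coordinates of $A$ may be dependent, and $\lambda_i=\mathbf E A_i$. One step of the resulting Markov chain $W$ from the state $x$ is

$$
W(1)=x+A-D,
$$

where $D\in\{0,1\}^K$ is the vector of departures. Put $g_i=g_i(x)=\mathbf E_x D_i$.

In [1], irreducibility of $W$ is part of the description of the model. We keep this convention in Theorem 1 and remove it in Section 3.

**Theorem 1** (Bordenave, Foss and Shneer [1, Theorem 1]). *Suppose that $|V_i|=V$ and $\lambda_i=\lambda<1/(eV)$ for all $i$.*

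*(i) The chain $W$ is positive recurrent.*

*(ii) If also $\mathbf P(A=0)>0$, then $W$ has a unique stationary distribution, and the law of $W(n)$ converges to it in total variation.*

### Previous work

The only proof of Theorem 1 that I know is the original one. It has four stages:

1. Construct fluid limits and invoke the theorem that fluid stability implies positive recurrence.
2. Derive a differential equation for the fluid limits, with service rates $\tilde g_i(x)=\lim_{t\to\infty}g_i(tx)$.
3. Show, by induction on graph distance, that fluid limits are repelled from the boundary of the orthant, where this equation can be undefined.
4. Show that the Euclidean norm decreases in the interior, using the inequality $\sum_i x_i\tilde g_i(x)\ge |x|/(eV)$.

Stolyar [7] proved stability of related queue-based random access schemes, also through fluid limits.

Shneer and Stolyar have shorter arguments for related models. In [5] they treat the collision-free rates $x_i/S_i$, monotone homogeneous rates and utility-maximising rates, still through fluid limits. In [6, Theorem 1] they apply Foster's criterion directly, assuming Bernoulli arrivals and service rates that maximise a utility over a fixed set. That theorem does not cover Theorem 1, where arrivals may have infinite variance.

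### What is new

The inequality in stage 4 holds for the **actual** departure probabilities $g_i(x)$, with the same constant, at **every** state. This includes states with short or empty queues. One can therefore work with a single step of the chain, and stages 1–3 disappear. The proof in Section 2 needs no rescaling, differential equation, boundary analysis or connectivity assumption.

Two ingredients come from [1, Section 4]: the choice of the Euclidean norm, and the combination of convexity with double counting. Products of ALOHA success probabilities also underlie the work on proportional fairness in [3]. Using a norm rather than its square in a drift condition is a standard device. No result of these papers is used.

Sections 3 and 4 are not needed for Theorem 1. Section 3 strengthens it by removing both irreducibility and the condition $\mathbf P(A=0)>0$. Section 4 gives a short proof of the inhomogeneous extension stated in [1].

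### Standard facts used

We use two textbook results on a Markov chain $X$ with countable state space; see [2] and [4, Chapters 11 and 13].

**Foster's criterion.** Let $f\ge0$ satisfy $\mathbf E_x f(X_1)<\infty$ for all $x$. Suppose that, for some $\delta>0$, we have $\mathbf E_x f(X_1)\le f(x)-\delta$ outside a finite set $F$. Then $\min\{n\ge1:X_n\in F\}$ has finite mean from every state. If $X$ is irreducible, it is positive recurrent.

**Convergence theorem.** An irreducible, aperiodic, positive recurrent chain has a unique stationary distribution and converges to it in total variation.

## 2. Proof of Theorem 1

### Step 1. The service inequality

We claim that for every state $x$,

$$
\sum_i x_i\,g_i(x)\ \ge\ \frac{|x|}{eV}. \tag{1}
$$

We may assume that there are $m=|x|\ge1$ users. For a user $u$ at vertex $i$, write $x_u,S_u,g_u$ for $x_i,S_i,g_i$. Call two distinct users *rivals* if their vertices are equal or adjacent. The probability that all rivals of $u$ are silent is

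$$
q_u=\prod_{v\text{ rival of }u}\Big(1-\frac1{S_v}\Big).
$$

Each user $v$ is a rival of exactly $S_v-1$ users, so

$$
\prod_u q_u=\prod_v\Big(1-\frac1{S_v}\Big)^{S_v-1}\ \ge\ e^{-m}. \tag{2}
$$

Indeed, a factor with $S_v=1$ is an empty product, and a factor with $S_v=s+1\ge2$ equals $(1+1/s)^{-s}\ge 1/e$.

At most one user leaves each vertex, so $g_u=x_uq_u/S_u$. Moreover,

$$
\sum_u \frac{S_u}{x_u}=\sum_{i:\,x_i>0}S_i\ \le\ \sum_j |V_j|\,x_j\ \le\ Vm .
$$

Now (2) and the AM–GM inequality give

$$
\frac1e\ \le\ \Big(\prod_u g_u\Big)^{1/m}\Big(\prod_u\frac{S_u}{x_u}\Big)^{1/m}
\ \le\ \Big(\frac1m\sum_u g_u\Big)\,V
\ =\ \frac Vm\sum_i x_ig_i .
$$

This is (1).

### Step 2. The drift of the norm

Let $\varepsilon=1/(eV)-\lambda>0$. Fix $x\ne0$ and put $r=\|x\|$. By (1),

$$
\mathbf E_x\langle x,A-D\rangle\ \le\ -\varepsilon|x|\ \le\ -\varepsilon r. \tag{3}
$$

For every $h\in\mathbb R^K$,

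$$
\|x+h\|-r\ \le\ \frac{\langle x,h\rangle}{r}+\min\Big\{2\|h\|,\ \frac{\|h\|^2}{2r}\Big\}. \tag{4}
$$

The bound with $2\|h\|$ follows from the triangle and Cauchy–Schwarz inequalities. The other follows by expanding the right side of $2r\|x+h\|\le r^2+\|x+h\|^2$.

Take $h=A-D$. Then $\|h\|\le B:=\|A\|+\sqrt K$, where $B$ has finite mean and its law does not depend on $x$. By (3) and (4),

$$
\mathbf E_x\|W(1)\|-\|x\|\ \le\ -\varepsilon+\mathbf E\min\Big\{2B,\ \frac{B^2}{2r}\Big\}.
$$

The last expectation tends to $0$ as $r\to\infty$, by dominated convergence. So the drift is at most $-\varepsilon/2$ outside a finite set. It is at most $\mathbf EB<\infty$ at every state. Foster's criterion proves (i).

For (ii), suppose that $\mathbf P(A=0)>0$. By (1), from any $x\neq0$ there is a positive probability of at least one departure and no arrivals. Hence $0$ is accessible from every state. The transition $0\to0$ has probability $\mathbf P(A=0)>0$, so the chain is aperiodic and the convergence theorem applies. $\blacksquare$

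## 3. Removing the side conditions

The chain need not be irreducible on all of $\mathbb Z_+^K$, and $\mathbf P(A=0)$ can vanish. For example, take a cycle of length $K\ge9$, and let exactly one user arrive per slot at a uniformly random vertex. Then $\lambda=1/K<1/(3e)$ and $\mathbf P(A=0)=0$. Started from $0$, this chain never holds two users.

Ergodicity holds regardless.

**Theorem 2.** *Suppose only that $|V_i|\le V$ and $\lambda_i\le\lambda<1/(eV)$ for all $i$. Then the chain on $\mathbb Z_+^K$ has exactly one recurrent class, which is positive recurrent and aperiodic. From every initial state, the law of $W(n)$ converges in total variation to the unique stationary distribution.*

Let $P$ be the transition matrix of $W$.

**Lemma.** *Under these assumptions, for any states $x,y$ there are $n\ge0$ and a state $z$ such that $P^n(x,z)>0$ and $P^n(y,z)>0$.*

*Proof.* Let $L(x)=\{i:x_i=S_i(x)=1\}$. Users at these vertices must transmit. Every other user has positive probability both of transmitting and of staying silent. Hence any independent set of occupied vertices containing $L(x)$ is, with positive probability, exactly the set of vertices with a departure: let one user at each of its vertices transmit, and let all other users stay silent.

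Fix a vertex $k$. The mean number of arrivals in $V_k$ is at most $V\lambda<1$. So there is a vector $a$ that vanishes on $V_k$ and has $\mathbf P(A=a)>0$. Given a pair $(x,y)$, put $L=L(x)\cup L(y)$ and

$$
I=\begin{cases}L,& L\cap V_k\ne\emptyset,\\ L\cup\{k\},& L\cap V_k=\emptyset.\end{cases}
$$

The vertices of $I$ that are occupied in $x$ form an independent set. Indeed, a vertex of $L(x)$ has no neighbour occupied in $x$, no two vertices of $L(y)$ are adjacent, and $k$ is added only when it has no neighbour in $L$. The same holds with $x$ and $y$ exchanged. Thus both transitions

$$
x\to(x-\mathbf 1_I)^++a,\qquad y\to(y-\mathbf 1_I)^++a
$$

have positive probability, where positive parts are taken coordinatewise.

This joint move preserves every equality $x_i=y_i$. If $x_k\ne y_k$, it strictly decreases $S_k(x)+S_k(y)$, because nothing arrives in $V_k$ and $I$ contains a vertex of $V_k$ occupied in $x$ or $y$. Repeating the move, with $I$ recomputed each time, gives $x_k=y_k$ after finitely many steps. Doing this for $k=1,\dots,K$ in turn makes the two states equal. $\square$

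*Proof of Theorem 2.* The drift bound in Section 2 used only $|V_i|\le V$ and $\lambda_i\le\lambda$. By Foster's criterion, from any initial state the chain almost surely visits a fixed finite set infinitely often. It therefore almost surely enters a recurrent class. Foster's criterion, applied to the chain restricted to such a class, shows that the class is positive recurrent.

Two copies of the chain started in different recurrent classes can never be in the same state at the same time. The same is true of copies started in different cyclic subclasses of one recurrent class. By the lemma, there is therefore only one recurrent class, and it is aperiodic.

The convergence theorem and the strong Markov property at the entrance time give convergence from every initial state to the stationary distribution of this class. This convergence also implies uniqueness of the stationary distribution. $\blacksquare$

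## 4. Unequal arrival rates on an arbitrary graph

The next result is stated at the end of [1, Section 4], which refers to the method of [7] for its proof. It follows from (2) by the same argument as Theorem 1.

**Theorem 3.** *Suppose that $W$ is irreducible and that, for some $p_1,\dots,p_K>0$,*

$$
\lambda_i<\mu_i:=p_i\exp\Big(-\sum_{j\in V_i}p_j\Big)\qquad\text{for all }i.
$$

*Then $W$ is positive recurrent.*

*Proof.* Use the notation of Step 1. For a user $u$ at vertex $i$, put $t_u=p_iS_i/x_i$ and $\mu_u=\mu_i$. Then

$$
\frac{g_u}{\mu_u}=\frac{q_u}{t_u}\exp\Big(\sum_{j\in V_i}p_j\Big),
\qquad
\sum_i x_i\sum_{j\in V_i}p_j=\sum_jp_jS_j\ \ge\ \sum_u t_u .
$$

By (2) and the inequality $e^t\ge et$,

$$
\prod_u\frac{g_u}{\mu_u}\ \ge\ \prod_u q_u\ \prod_u\frac{e^{t_u}}{t_u}\ \ge\ 1 .
$$

The AM–GM inequality gives $\sum_i x_ig_i/\mu_i\ge|x|$.

Let $\langle x,y\rangle_\mu=\sum_i x_iy_i/\mu_i$, with norm $\|\cdot\|_\mu$, and let $\rho=\max_i\lambda_i/\mu_i<1$. Then

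$$
\mathbf E_x\langle x,A-D\rangle_\mu\ \le\ -(1-\rho)|x|\ \le\ -(1-\rho)\big(\min_i\mu_i\big)^{1/2}\,\|x\|_\mu .
$$

This is (3) for the new inner product. Inequality (4) holds for any inner product, so Step 2 applies with $B=\|A\|_\mu+\|(1,\dots,1)\|_\mu$. $\blacksquare$
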